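\documentclass[10pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf{n}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\title{Lyapunov Stability of Relative Equilibria for the 2-Body Problem on the 3-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear stability of the relative equilibria of the gravitational 2-body problem on the 3-sphere. For every pair of masses we decide Lyapunov stability in the reduced space for all but finitely many members of the two-parameter family of relative equilibria. The Arnold determinant and the low-order resonant coefficients are found in closed form. Among the elliptic relative equilibria with indefinite Hessian, the whole 2:1 resonance and an explicit part of the 3:1 resonance are unstable. The others are stable with finitely many exceptions, even along the curve where the Arnold determinant vanishes. Exceptions do occur, at the 4:1 resonance.
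\end{abstract}

\section*{Background and outline of the paper}
Two gravitating bodies on a sphere have no centre of mass frame, and the stability of their circular motions cannot be read off from the Kepler problem. On the 2-sphere these relative equilibria (RE) were classified by Borisov, Garc\'ia-Naranjo, Mamaev and Montaldi \cite{BGMM}. They found that the Hessian of the reduced hamiltonian is never definite, and gave a KAM argument for the stability of generic acute RE. This argument rests on numerical evidence, as is recalled in \cite{ABG}. Andrade, Vidal and Sierpe \cite{AVS} used normal forms to address the stability questions left open there, again on the 2-sphere.

Every motion on a sphere of higher dimension takes place in a 3-sphere. Here Arathoon \cite{A} carried out the reduction, classified the RE and computed their eigenvalues. The RE now form two-parameter families, inside which those of the 2-sphere are curves. His stability theorem for the 2-body problem is linear, and nonlinear stability is posed as an open problem. Our result, Theorem~\ref{main}, solves this problem up to a finite set of RE for each mass ratio. For motions confined to a 2-sphere it overlaps with \cite{BGMM,AVS}, and we claim no priority for the cases treated there.

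We first recall the reduced equations and the classical stability criteria. We then show that each energy level is governed by two polynomial equations of second order. These are simple enough for the Arnold determinant and the resonant coefficients to be computed with all three parameters left free. The determinant vanishes on a curve, where normal forms of higher order are needed. Rather than compute them, we follow each component of the curve into the complex domain until it meets a resonance, where a small divisor forces a higher Birkhoff coefficient to have a pole. The use of small divisors as an obstruction goes back to Poincar\'e; the work lies in showing that no component escapes, whatever the masses. Finally we treat the degenerate RE and collect the results.

\section{Introduction}
\subsection{The problem setting}
Let two particles have positions \(g_1,g_2\) in the unit quaternions, momenta \(p_1,p_2\) and separation \(\theta\in(0,\pi)\), with potential \(-m_1m_2\cot\theta\). We choose units in which \(m_1+m_2=1\) and write
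\[
\eps=m_2-m_1,\qquad c=\cos\theta,\qquad q=\cot\theta,\qquad D=1+q^2 .
\]
Put \(R_i=g_i^{-1}p_i\in\mathbb{R}^3\) and \(g=g_1^{-1}g_2=\cos\theta+\n\sin\theta\). The left reduced equations of \cite{A} are
\begin{equation}\label{left}
\dot R_1=-\dot R_2=m_1m_2D\,\n,\qquad \dot g=-\frac{R_1}{m_1}g+g\frac{R_2}{m_2}.
\end{equation}
The lengths of the total left and right momenta, \(|\lambda|=|R_1+gR_2g^{-1}|\) and \(|\rho|=|R_1+R_2|\), are conserved. The full reduced space \(M_{\lambda,\rho}\) is the quotient of their common level set by simultaneous rotation of \(R_1,R_2,\n\). A RE is a fixed point in this space, and we call it \emph{stable} if it is Lyapunov stable there. The symmetry \(g_i\mapsto g_i^{-1}\) exchanges \(|\lambda|\) and \(|\rho|\).

\subsection{Stability criteria}
Consider an equilibrium of an analytic hamiltonian with two degrees of freedom, with frequencies \(\omega_1>\omega_2>0\) and indefinite Hessian. We write the quadratic part as a sum of mode energies \(\E_1=|\zeta_1|^2\) and \(\E_2=-|\zeta_2|^2\), where the linear flow is \(\dot\zeta_1=i\omega_1\zeta_1\), \(\dot\zeta_2=i\omega_2\zeta_2\). If there is no resonance of order at most \(2n\), the Birkhoff normal form to this order is
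\[
\E_1+\E_2+\mathcal B_2(\E_1,\E_2)+\dots+\mathcal B_n(\E_1,\E_2),
\]
with \(\mathcal B_m\) homogeneous of degree \(m\). Set \(\D_m=\mathcal B_m(1,-1)\), so that \(\D_2\) is the Arnold determinant up to a positive factor. When \(\omega_1=n\omega_2\) the normal form also contains a term \(\gamma_n\operatorname{Re}(\bar\zeta_1\zeta_2^n)\).

\begin{thm}\label{criteria}
\begin{enumerate}
\item[(a)] \textup{(Arnold; see \cite{MS})} If there is no resonance of order at most \(2n\) and one of \(\D_2,\dots,\D_n\) is non-zero, the equilibrium is stable.
\item[(b)] \textup{(Markeev \cite{M}, Cabral and Meyer \cite{CM})} If \(\omega_1=2\omega_2\) and \(\gamma_2\neq0\), it is unstable. If \(\omega_1=3\omega_2\), it is stable for \(|\D_2|>|\gamma_3|\) and unstable for \(|\D_2|<|\gamma_3|\). If \(\omega_1=4\omega_2\), \(\D_2=0\) and \(\gamma_4\ne0\), it is unstable.
\item[(c)] \textup{(Sokol'skii \cite{S})} Suppose instead that \(\omega_1>\omega_2=0\), with a non-trivial Jordan block. Write the normal form as \(\pm\omega_1I+\frac12\iota y^2+\sum a_{lm}x^lI^m\), where \(\iota=\pm1\) and \(l+2m\geq3\). The equilibrium is unstable if \(a_{30}\ne0\), and stable if \(a_{30}=0\) and \(\iota a_{40}>0\).
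\end{enumerate}
\end{thm}

\section{Reduction}
\subsection{The full reduced equations}
Let \(u=R_1/m_1+R_2/m_2\) and \(v=R_2/m_2-R_1/m_1\), and introduce the invariants
\[
p=v\cdot\n,\qquad y=u\cdot\n,\qquad d=u\cdot(v\times\n),\qquad j=u\cdot v+\eps q,\qquad E=\tfrac12|v|^2-q .
\]
The hamiltonian is \(m_1m_2E+\frac12|\rho|^2\), so after scaling the bracket we may take it to be \(E\). As \(u+\eps v=2\rho\), we have
\begin{equation}\label{uv}
|v|^2=2E+2q,\qquad |u|^2=4|\rho|^2-2\eps j-2\eps^2E,\qquad u\cdot v=j-\eps q .
\end{equation}
Equations \eqref{left} read \(\dot v=-D\n\), \(\dot u=\eps D\n\), \(\dot\theta=p\) and \(\dot\n=q(v-p\n)+\n\times u\). Hence
\begin{equation}\label{full}
\begin{aligned}
\dot q&=-Dp, &\qquad \dot p&=-D+q(|v|^2-p^2)+d, &\qquad \dot d&=-qpd+(u\cdot v)y-|u|^2p,\\
\tfrac{d}{d\mathrm t}j&=-Dy, & \dot y&=\eps+qj-qpy .
\end{aligned}
\end{equation}
Define the constant \(\kappa\) by \(|\rho|^2-|\lambda|^2=m_1m_2\kappa\). Conjugation by \(g\) is rotation through \(2\theta\) about \(\n\). Expanding \(|\lambda|^2\), and the Gram determinant of \(u,v,\n\), gives the two equations of \(M_{\lambda,\rho}\):
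\begin{align}
|u|^2-y^2-|v|^2+p^2+2qd-\kappa D&=0,\label{cas}\\
d^2-(|u|^2-y^2)(|v|^2-p^2)+(u\cdot v-py)^2&=0.\label{gram}
\end{align}
Time reversal acts by \((p,y)\mapsto(-p,-y)\).

\subsection{The relative equilibria}
Let \(v_1,v_2\) be the speeds of the particles, so that \(u\cdot v=v_2^2-v_1^2\) and \(N:=|u|^2+|v|^2=2(v_1^2+v_2^2)\). By \eqref{full} and \eqref{gram}, the RE are given by \(p=y=0\) and
\begin{equation}\label{RE}
q\,(u\cdot v)=-\eps D,\qquad d=D-q|v|^2,\qquad D|v|^4-(2qD+N)|v|^2+D^2+(u\cdot v)^2=0 .
\end{equation}
Both speeds are positive at a RE, since the force never vanishes. To each RE we attach the numbers
\begin{equation}\label{w}
w_{1,2}=c+(v_1\pm v_2)^2\sin^3\theta,\qquad \alpha_{1,2}=(v_1\pm v_2)^2\sin\theta\cos\theta,\qquad G_i=1-cw_i=\frac{1-\alpha_i}{D},
\end{equation}
together with \(k=q^2\), \(G=G_1G_2\) and \(\Gamma=(1-\alpha_1)(1-\alpha_2)=D^2G\).

The first equation in \eqref{RE} gives \(\alpha_1\alpha_2=\eps^2\). Thus \(|\alpha_2|<1\) and \(G_2>0\). The last equation shows that \(w_1+w_2=(2qD+N)\sin^3\theta\) is positive, and hence so is \(w_1\). Conversely, given \(\theta,v_1,v_2\) satisfying the first equation, the last has a real root \(|v|^2\) exactly when
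\begin{equation}\label{exist}
(w_1-w_2)^2\sin^2\theta\geq4G .
\end{equation}
Such a root satisfies \(|v|^2(N-|v|^2)=d^2+(u\cdot v)^2\), and so defines a RE. For equal masses there are two families: the \emph{isosceles} RE with \(v_1=v_2\), and the \emph{right-angled} RE with \(q=0\).

At a RE, the Jacobian of \eqref{cas} and \eqref{gram} with respect to \((E,d)\) is \(-4D\Gamma\). Therefore \((q,j,p,y)\) are local coordinates on \(M_{\lambda,\rho}\) whenever \(G\ne0\). The quadratic part of \(E\) is the sum of a form in the displacements of \((q,j)\) and a form in \((p,y)\). Subtracting \(q\) times \eqref{gram} from \(d\) times \eqref{cas} shows that the latter is
\begin{equation}\label{kin}
\frac{p^2}{2}-\frac{(y+\eps p)^2}{2\Gamma}.
\end{equation}

We shall also use \emph{complex RE}, that is, complex solutions of \eqref{RE} with \(D\neq0\) and \(\eps^2\ne1\). Call a RE \emph{regular} if \(Gw_1w_2(w_1-w_2)\ne0\). The brackets of \(u,v,\n,q\) are polynomial, and hence so are those of the invariants. Near a regular RE the bracket is therefore holomorphic in \((q,j,p,y)\) and in the parameters. It is non-degenerate because, as we are about to see, the linearised vector field is invertible. Normal forms thus make sense at regular complex RE, with \(\bar\zeta_i\) read as the time reverse of \(\zeta_i\).

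Our calculations will assume \(\eps q\ne0\), and the results extend by continuity to the other RE that we use. Indeed, if \(q\neq0\) we may vary \(\eps\) with \(q\) and \(N\) fixed. If \(q=0\) and \(|v|^2\ne0\), we may take \(q\), \(|v|^2\) and \(u\cdot v\) as free parameters in \eqref{RE}.

\subsection{The energy level of a relative equilibrium}
Divide the vector field by \(-D\), and use a prime for the derivative in the new time \(\tau\). Then \(q'=p\) and \(j'=y\). Eliminating \(d\) from \eqref{full} by means of \eqref{cas} gives, on each energy level,
\begin{equation}\label{second}
\begin{aligned}
Dj''-qq'j'+qj+\eps&=0,\\
2qDq''-(1+2q^2)q'^2+j'^2+2q^3+(4E+\kappa)q^2+2\eps j&=\text{const}.
\end{aligned}
\end{equation}
Take the level of a RE at which \(q=q_0\) and \(D=D_0\). On it \(q_0(4E+\kappa)=\alpha_1+\alpha_2-2k\). We define the following constants of the RE:
\[
t=c^2,\quad a=\frac{w_1}{c},\quad b=\frac{w_2}{c},\quad A=a-1=\frac{\alpha_1}{k},\quad B=b-1=\frac{\alpha_2}{k},\quad \sigma=a+b,\quad\mu=ab,\quad\delta=a-b .
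\]
Note that \(G_1=1-ta\) and \(G_2=1-tb\). Substitute \(q=q_0(1+x)\) and \(j=-\eps(1+z)/q_0\), and multiply \(\tau\) by \((q_0/D_0)^{1/2}\). This factor is imaginary for obtuse RE, which does not affect the algebra. With \(W=1+2tx+tx^2\) we obtain
\begin{equation}\label{model}
\begin{aligned}
Wz''-t(1+x)x'z'+x+z+xz&=0,\\
(1+x)Wx''-\left(W-\tfrac{1-t}{2}\right)x'^2+\tfrac{1-t}{2}ABz'^2+(\sigma-1)x+\left(\tfrac\sigma2+1\right)x^2+x^3-ABz&=0 .
\end{aligned}
\end{equation}
Let \(N_1\) and \(N_2\) be the nonlinear terms in these two equations. Then
\begin{equation}\label{modes}
(x-Bz)''+a(x-Bz)+N_2-BN_1=0,\qquad (x-Az)''+b(x-Az)+N_2-AN_1=0 .
\end{equation}
The linear modes are \((z,x)=\xi_1(1,A)e^{i\nu_1\tau}+\text{c.c.}\) and \(\xi_2(1,B)e^{i\nu_2\tau}+\text{c.c.}\), where \(\nu_1^2=a\) and \(\nu_2^2=b\). In the original time the frequencies satisfy
\[
\omega_i^2=w_i/\sin^3\theta,
\]
in agreement with \cite{A}. The energy of a mode is the value of \eqref{kin} as it passes through \(x=z=0\). Since \(y=-\eps p/\alpha_i\) on the \(i\)th mode, we find
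\begin{equation}\label{energies}
\E_1=h_1|\xi_1|^2,\quad \E_2=-h_2|\xi_2|^2,\qquad h_1=2c^3\sin\theta\,\frac{\delta aA}{G_2},\quad h_2=2c^3\sin\theta\,\frac{\delta bB}{G_1}.
\end{equation}

\begin{propn}\label{hess}
A RE with \(w_2<0\) has a positive eigenvalue. If \(w_2>0\), the Hessian is positive definite when \(G<0\), and has signature \((+,+,-,-)\) when \(G>0\).
\end{propn}
\begin{proof}
The first claim follows from the formula for \(\omega_2\). If \(w_2>0\), the two modes have distinct frequencies, so they are orthogonal for the Hessian, which is definite on each. Each meets the \((p,y)\)-plane in a line. The signature is therefore twice that of \eqref{kin}.
\end{proof}

The definite case corrects the signature stated for acute RE in the arXiv version of \cite{A}. The continuity argument used there crosses the set \(G=0\), on which the reduced space drops in dimension (see Lemma~\ref{kepler}).

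\section{Normal forms}
\subsection{The Arnold determinant}
Write \(S=w_1+w_2\) and \(P=w_1w_2\), and define
\begin{equation}\label{T}
T=2(S-2cP)(2P-3)\sin^2\theta+G\left[12S-4cP+15c\left(1-\frac{S^2}{2P}\right)+6P\,\frac{4(1+c^2)S-20cP-5c}{25P-4S^2}\right].
\end{equation}
The last denominator is \((4w_1-w_2)(4w_2-w_1)\).

\begin{propn}\label{twist}
At a RE with \(w_2>0\), \(G>0\) and \(w_1\ne4w_2\), we have \(\D_2=T/(8P^2\sin\theta)\).
\end{propn}
\begin{proof}
By continuity we may suppose \(\eps q\ne0\) and \(w_1\ne9w_2\). On the torus \(\E_1=-\E_2=\eta\) of the fourth-order normal form, the squared ratio of the frequencies is \((a/b)(1+4\D_2\eta+O(\eta^2))\). The energy of this torus differs from that of the RE by \(O(\eta^2)\), so it solves \eqref{model} to third order in the amplitudes. The change of time preserves the frequency ratio, and to this order the angles may be straightened by solving finitely many non-resonant cohomological equations. We may therefore apply Lindstedt's method to \eqref{model}. By \eqref{energies} the amplitudes are
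\[
|\xi_1|^2=bBG_2\varsigma,\qquad|\xi_2|^2=aAG_1\varsigma,\qquad\text{where}\quad\eta=2c^3\sin\theta\,\delta\mu AB\varsigma .
\]
If \(\Delta a\) and \(\Delta b\) are the shifts of the squared frequencies, then \(\Delta a/a-\Delta b/b=4\D_2\eta\).

Two waves \((z,x)e^{i\nu\tau}\) and \((\tilde z,\tilde x)e^{i\tilde\nu\tau}\) contribute
\begin{equation}\label{bilinear}
\begin{aligned}
N_1&=x\tilde z(1-2t\tilde\nu^2+t\nu\tilde\nu)+\tilde xz(1-2t\nu^2+t\nu\tilde\nu),\\
N_2&=x\tilde x\left[\sigma+2-(1+2t)(\nu^2+\tilde\nu^2)+(1+t)\nu\tilde\nu\right]-(1-t)ABz\tilde z\nu\tilde\nu
\end{aligned}
\end{equation}
at frequency \(\nu+\tilde\nu\), with a factor \(\frac12\) for a wave paired with itself. The cubic parts of \(N_1\) and \(N_2\) are \(t(x^2z''-xx'z')\) and \(3tx^2x''-2txx'^2+x^3\).

We solve \eqref{modes} at second order. The constant term \((z_0,x_0)\) is given by
\[
z_0+x_0=-2ABK\varsigma,\qquad \mu x_0=-AB\left[(2\mu-\sigma)K-2\delta^2(G+t\mu)\right]\varsigma,
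\]
where \(K=\sigma-t(\sigma^2+4\mu)+3t^2\mu\sigma\). The wave of frequency \(2\nu_1\) is \(\xi_1^2\) times
\begin{equation}\label{double}
\frac{AG_1}{2}\left[\frac{(1,A)}{a}-\frac{(1,B)}{4a-b}\right],
\end{equation}
and that of frequency \(2\nu_2\) follows by exchanging \(a\) and \(b\). Put \(\varpi=\pm\nu_1\nu_2\) and \(\Omega=\sigma+2\varpi\). The wave of frequency \(\nu_1\pm\nu_2\) is \(\xi_1\xi_2\), or \(\xi_1\bar\xi_2\), times
\[
(z_\varpi,x_\varpi)=\frac{\left(2\varpi(\varpi+\sigma)-6t\varpi^3-X,\ ABX\right)}{\varpi(5\varpi+2\sigma)},\qquad X=\sigma+4\varpi+t(8\varpi^2-3\varpi\sigma-2\sigma^2).
\]

At third order, \eqref{modes} says that \(\delta\,\Delta a\) is the coefficient of \(\xi_1e^{i\nu_1\tau}\) in \(N_2-BN_1\). It has four parts. They come from the constant term, from the remaining self-interaction of the first mode, from the mixed cubic terms, and from the frequencies \(\nu_1\pm\nu_2\). In that order they are
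\begin{align*}
&x_0(2AB+3A-B-2ta\delta)-AB(x_0+z_0),\\
&|\xi_1|^2A\left[A^2\left(2-6ta-\frac{3G_1\delta}{2a}\right)-A\delta\left(4ta+\frac{1+11t}{2}G_1\right)-\frac{tG_1\delta^2}{2}-\frac{BG\delta}{2(4a-b)}\right],\\
&|\xi_2|^2B^2\left[6A-t(6Aa+10Ab-2Ba)\right],\\
&|\xi_2|^2B\sum_{\varpi}\Big\{x_\varpi(1-3\varpi-2b-2t\Omega)+z_\varpi\big[(A-t\delta)(\varpi+b)-B+2t\Omega B\big]\Big\}.
\end{align*}
Multiply each by \(b/(AB\varsigma)\) and add its image under \(a\leftrightarrow b\). Calling the results \(\Theta_1,\dots,\Theta_4\), we have
\[
\frac{\Delta a}{a}-\frac{\Delta b}{b}=\frac{AB\varsigma}{\mu\delta}\sum_i\Theta_i .
\]
With \(L=\mu AB\) and \(Y=\mu G(8\sigma+8t\sigma-40t\mu-10)/(25\mu-4\sigma^2)\), expansion gives
\begin{align*}
\Theta_1={}&{-8}L(1-2t\sigma+3t^2\mu)\\
&+\delta^2\left[G(14+10\sigma-2\mu-9\sigma^2/\mu)+2t\sigma(6-3\sigma+2\mu)+t^2(12\sigma\mu-6\sigma^2-4\mu^2-4\mu)\right],\\
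\Theta_2={}&4L(1-2t\sigma+3t^2\mu)\\
&+\delta^2\left[Y+G\left(1-4\sigma+2\mu-6t\sigma+8t\mu+3\sigma^2/(2\mu)\right)-8t\mu+4t^2\mu(1+\sigma-\mu)\right],\\
\Theta_3={}&L(12-20t\sigma+28t^2\mu)+\delta^2\left[2t\mu+2t^2\mu(2-3\sigma+3\mu)\right],\\
\Theta_4={}&L(-8+12t\sigma-16t^2\mu)+\delta^2\left[2Y+6t\mu+2t^2\mu(2\sigma-3\mu-8)+2t^3\mu(3\sigma-2\mu)\right].
\end{align*}
The multiples of \(L\) cancel. Using \(G=1-t\sigma+t^2\mu\), the sum is
\[
\delta^2\left[2(1-t)(\sigma-2t\mu)(2t\mu-3)+G\left(12\sigma-4t\mu+15-\frac{15\sigma^2}{2\mu}\right)+3Y\right]=\frac{\delta^2T}{c}.
\]
Dividing the frequency shift by \(4\eta\) and using \(P=c^2\mu\) completes the proof.
\end{proof}

For equal masses \eqref{T} becomes much shorter:
\begin{align}
T&=c\sin^2\theta\left[-2(a-1)+\frac{a^2+4a-15}{2a}G_1+\frac{4(a+2)}{4-a}G_1^2\right]&&\text{(isosceles, \(b=1\))},\label{iso}\\
T&=4SP\left(1+\frac{6}{25P-4S^2}\right)&&\text{(right-angled, \(c=0\))}.\label{right}
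\end{align}

\subsection{The resonant coefficients}
\begin{propn}\label{res}
At a regular RE with \(\omega_1=n\omega_2\) we have, up to a factor of modulus one,
\[
\gamma_2^2=\frac{(w_1-c)G_1^2G_2}{96\,w_2^4\sin\theta},\qquad
\gamma_3^2=\frac{729}{25}\,\frac{(w_1-c)(w_2-c)G^3}{(8P^2\sin\theta)^2}
\]
for \(n=2\) and \(n=3\). For \(n=4\) and \(c\neq0\), the coefficient \(\gamma_4\) vanishes if and only if \(AQ=0\), where \(\ell=cw_2\) and
\[
Q=35(1-\ell)(1+4\ell)+4B(60-57\ell+32\ell^2)+112\ell B^2 .
\]
\end{propn}
\begin{proof}
Move slightly off the resonance, and consider the formal complex invariant curve tangent to the eigenvector of \(i\omega_2\). It lies in the energy level of the RE and does not depend on the choice of time. In coordinates for the resonant normal form, which are regular across the resonance, it satisfies
\[
\zeta_1=\frac{\gamma_n\,\zeta_2^n}{2(n\omega_2/\omega_1-1)}+\dots
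\]
In \eqref{model} it is the solution given by a power series in \(\xi_2e^{i\nu_2\tau}\) with first coefficient \((1,B)\). Let \(F_n\) be the \(n\)th coefficient of \(N_2-BN_1\). By \eqref{modes}, the first pole in the series is the term \(F_n(1,A)/(\delta(n^2b-a))\) in its \(n\)th coefficient. Comparing residues with the help of \eqref{energies} gives
\begin{equation}\label{gamma}
\gamma_n^2=\frac{F_n^2\,h_1}{\delta^2a^2h_2^{\,n}} .
\end{equation}

We compute \(F_n\) from \eqref{bilinear}, \eqref{double} and the cubic terms. First, \(F_2=-\frac12\delta BG_2\). For \(a=9b\) the second coefficient of the series is \(BG_2(6,14b-6)/(10b)\), and
\[
F_3=B^2G_2\left(-b-\tfrac{11}{5}+\tfrac{16}{5}tb\right)+B^3G_2=-\tfrac{16}{5}B^2G_2^2 .
\]
For \(a=16b\) put \(h=BG_2/(24b)\). The second and third coefficients are
\[
h\,(13,\ 28b-13),\qquad \frac{h}{56b}\Big(452b-347-816\ell B,\ \ B\big[1772b-347-\ell(2976b-816)\big]\Big).
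\]
The quartic terms \(t(x^3x''-x^2x'^2)\) contribute nothing at fourth order, and we find \(F_4=-15B^2G_2Q/(896b)\). Now substitute into \eqref{gamma}. For \(n=2\) and \(n=4\) the powers of \(B\) cancel, and in each case the resulting formula extends by continuity.
\end{proof}

\subsection{The curve on which the determinant vanishes}
In this subsection the masses are fixed. We call a real RE \emph{indefinite} if \(w_2>0\) and \(G>0\).

\begin{lem}\label{pole}
Let \(\mathcal C\) be an irreducible algebraic curve of complex RE on which the frequency ratio is not constant. Suppose that \(\mathcal C\) contains a regular RE at which, for some labelling of the frequencies, \(\omega_1=n\omega_2\) and \(\gamma_n\ne0\) with \(n=3\) or \(4\). Then all but finitely many indefinite RE on \(\mathcal C\) are stable.
\end{lem}
\begin{proof}
Only finitely many points of \(\mathcal C\) are irregular or have a resonance of order at most \(2n\). Away from these, \(\D_n\) is an algebraic function on \(\mathcal C\), and relabelling the frequencies changes at most its sign. By Theorem~\ref{criteria}(a) it is enough to show that it is not identically zero.

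Near the given point, normalise holomorphically to order \(2n\), keeping the monomials which are resonant at that point. Those which are not functions of \(\E_1,\E_2\) have degree at least \(n+1\), with equality only for \(\bar\zeta_1\zeta_2^n\) and \(\zeta_1\bar\zeta_2^n\). Now remove them at the neighbouring points. A new function of \(\E_1,\E_2\) can arise only from a bracket involving at least two of them. Up to degree \(2n\) the only such contribution is a non-zero multiple of
\[
\frac{\gamma_n^2}{\omega_1-n\omega_2}\{\bar\zeta_1\zeta_2^n,\zeta_1\bar\zeta_2^n\}.
\]
The bracket is proportional to \(\omega_1|\zeta_2|^{2n}+n^2\omega_2|\zeta_1|^2|\zeta_2|^{2n-2}\), which is non-zero at \(\E_1=-\E_2=1\). Thus \(\D_n\) has a pole.
\end{proof}

\begin{propn}\label{finite}
For each pair of masses, all but finitely many of the indefinite RE with \(T=0\) are stable. Only finitely many indefinite RE satisfy both \(\omega_1=3\omega_2\) and \(|\D_2|=|\gamma_3|\).
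\end{propn}
\begin{proof}
For the first claim we verify the hypotheses of Lemma~\ref{pole} on each irreducible component of \(\{T=0\}\) which contains infinitely many indefinite RE.

\medskip\noindent\emph{Case 1: unequal masses.}
Put \(e=\eps^2\in(0,1)\) and \(s=\alpha_1+\alpha_2\). By \eqref{RE}, the complex RE with \(kD\neq0\) form a finite branched cover of the corresponding part of the \((k,s)\)-plane, so we may work in this plane. Here \(D=1+k\) and \(\Gamma=1-s+e\). The numbers \(k+\alpha_i=Dcw_i\) have sum and product
\[
\Sigma=2k+s,\qquad\Pi=k^2+ks+e .
\]
The frequency ratio is recorded by \(\varrho=\Sigma^2/\Pi\), and the 3:1 resonance is \(\varrho=100/9\). The function \(\T=c^3D^5T\) is
\[
\T=2(D\Sigma-2\Pi)(2\Pi-3kD)+k\Gamma\left[12D\Sigma-4\Pi+15kD\left(1-\frac\varrho2\right)+6\,\frac{4(1+2k)\Sigma-20\Pi-5kD}{25-4\varrho}\right].
\]
On \(k=0\) it equals \(4e(s-2e)\). Let \(C\) be one of the components in question.

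The locus \(w_1=rw_2\), for a constant \(r>1\), is the irreducible conic
\begin{equation}\label{conic}
k=\frac{\alpha-re/\alpha}{r-1},\qquad s=\alpha+\frac e\alpha .
\end{equation}
It meets \(k=0\) at two opposite values of \(s\), and \(\T\) cannot vanish at both. Hence \(\varrho\) is not constant on \(C\), and it takes every value on the smooth compact model of \(C\).

We claim that a point of this model with \(\varrho\in\{0,100/9\}\) lies over a finite point of the plane with \(\Pi\ne0\). Suppose it lies at infinity. Since \(s^2-4e=(\varrho-4)\Pi\), we have \(k\to\infty\) and \(s/k\to\chi\), where \(\chi^2=(\varrho-4)(1+\chi)\). Then
\[
\frac{\T}{k^4}\longrightarrow-\chi\left[33+12\chi-\frac{15\varrho}{2}-\frac{18(3+4\chi)}{25-4\varrho}\right].
\]
This is non-zero for each of the possibilities \((\varrho,\chi)=(0,-2)\), \((100/9,8)\) and \((100/9,-8/9)\). Suppose instead that it lies over a finite point with \(\Pi=0\). Then \(\Sigma=0\), \(k^2=e\) and \(\Gamma=D^2\), and
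\[
\T\longrightarrow k^2D^3\left[15-\frac{15\varrho}{2}-\frac{30}{25-4\varrho}\right]\ne0 .
\]
Both contradict \(\T=0\), which proves the claim.

Thus \(C\) contains a point where \(k+\alpha_1=9\Lambda\) and \(k+\alpha_2=\Lambda\), with \(\Lambda\ne0\). If \(kD\Gamma\ne0\) there, the point is regular. Moreover \(\gamma_3\ne0\) by Proposition~\ref{res}, since \(\alpha_1\alpha_2\neq0\), and Lemma~\ref{pole} applies. We examine the three alternatives.
\begin{itemize}
\item[--] If \(k=0\), then \(s=2e\) and \(\varrho=4e<4\), which is false.
\item[--] If \(D=0\), then \(\Gamma=\Pi\), and \(\T=0\) becomes \(25\Pi-4\Sigma^2=6\Sigma+30\Pi\). So \(\Lambda=-12/89\) and \(e=(1+\Lambda)(1+9\Lambda)<0\), which is false.
\item[--] If \(\Gamma=0\), then \(\T=2D^2(1-e)(2e-k)\). So \(k=2e\) and \(\{9\Lambda,\Lambda\}=\{1+2e,3e\}\), which forces \(e=1/25\).
\end{itemize}

It remains to exclude the possibility that \(e=1/25\) and that \((k,s)=(2/25,26/25)\) is the only point of \(C\) with \(\varrho=100/9\). This is the point \(\alpha=1\) of \eqref{conic} with \(r=9\). Along the conic, the vanishing factors \(2\Pi-3kD\) and \(\Gamma\) have derivatives \(-3/100\) and \(-24/25\) there. Their cofactors in \(\T\) are positive, as \(D\Sigma-2\Pi=648/625\) and the square bracket lies between \(8\) and \(9\). So \(\T=0\) is smooth at this point and transverse to the conic.

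It follows that \(\varrho\) has degree one on \(C\). Also \(C\) is defined over \(\mathbb Q\), being the only component through a rational point. Its unique point with \(\varrho=0\) is therefore rational, and by the claim it is finite with \(\Sigma=0\) and \(\Pi\ne0\). But on \(\Sigma=0\), with \(k=x/5\),
\[
\tfrac12\,5^6\,\T=315x^4+2444x^3+4615x^2+178x-100 .
\]
Modulo \(11\) this polynomial still has degree four and has no root. It therefore has no rational root, a contradiction.

For the second claim, \(|\D_2|=|\gamma_3|\) reads \(25\T^2=729ek^2\Gamma^3\). This fails where the conic \(\varrho=100/9\) meets \(k=0\), and so it holds at only finitely many points of the conic.

\medskip\noindent\emph{Case 2: isosceles RE.}
Here \(w_1/w_2=a\). The bracket in \eqref{iso} does not vanish identically in \(G_1\) for any \(a>1\), so \(a\) is non-constant on each component. At \(a=16\) the bracket is \(-6G_1^2+\frac{305}{32}G_1-30\). Its leading coefficient is non-zero, so each component has a finite point with \(a=16\). The roots are not real, and hence neither is \(t=(1-G_1)/16\). The point is therefore regular, with \(A=15\) and \(Q=35(1-t)(1+4t)\ne0\). Lemma~\ref{pole} applies with \(n=4\). At \(a=9\) we have \(\gamma_3=0\), while the bracket has no real root, which gives the second claim.

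\medskip\noindent\emph{Case 3: right-angled RE.}
By \eqref{right} the curve is the irreducible conic \((4w_1-w_2)(w_1-4w_2)=6\). It contains a point with \(w_1=9w_2\) and \(w_2^2=6/175\). The complex RE over this point are regular, have \(|v|^2\ne0\) by \eqref{RE}, and have \(\gamma_3\ne0\). Lemma~\ref{pole} applies with \(n=3\). Finally, on \(w_1=9w_2\) the equation \(|\D_2|=|\gamma_3|\) is \(|w_2^2-6/175|=9/200\), whose only solution is \(w_2^2=111/1400\).
\end{proof}

\section{Stability of the relative equilibria}
\subsection{The degenerate cases}
\begin{lem}\label{kepler}
A RE with \(G=0\) has \(\lambda=0\) or \(\rho=0\), and is stable.
\end{lem}
\begin{proof}
Here \(\alpha_1=1\) and \(N=D(1+\eps^2)/q\). The roots of the last equation in \eqref{RE} are \(|v|^2=D/q\) and \(|v|^2=(k+\eps^2)/q\). From \eqref{uv} and \eqref{cas},
\[
4|\rho|^2=(1-\eps^2)\left(\frac Dq-|v|^2\right),\qquad 4|\lambda|^2=(1-\eps^2)\left(|v|^2-\frac{k+\eps^2}{q}\right).
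\]
So exactly one of the momenta vanishes, and by symmetry we may take it to be \(\rho\). Then \(u=-\eps v\) throughout the reduced space, which has coordinates \((q,p)\). By \eqref{cas},
\[
E=\frac{p^2}{2}+\frac{|\lambda|^2(1+q^2)}{8m_1^2m_2^2}-q ,
\]
and the only critical point is a strict minimum.
\end{proof}

\begin{lem}\label{fold}
A RE with \(w_2=0\) is unstable if the masses are different, and stable if they are equal.
\end{lem}
\begin{proof}
Since \(c\leq w_2=0\), we have \(G>0\). Suppose first that \(\eps\ne0\), so that \(q\neq0\), \(b=0\) and \(B=-1\). By \eqref{modes} the linearisation has a non-trivial Jordan block, with kernel spanned by \((z,x)=(1,-1)\) at rest. The coefficient \(a_{30}\) is non-zero exactly when the quadratic part of the vector field, evaluated on the kernel, is not in the image of the linear part. This condition is unaffected by the change of time. It is also unaffected by fixing \(E\) in \eqref{second}, because \(E\) is constant to second order along the kernel. On the kernel vector the quadratic part of \(N_2-AN_1\) is \(\frac a2+1+A=\frac32a\ne0\). Theorem~\ref{criteria}(c) gives instability.

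If \(\eps=0\), then \(w_2=0\) forces \(q=j=0\) and \(d=1\) at the RE. The quantity \(U=|u|^2\) is constant on the reduced space, and \(\kappa=U-U^{-1}\). Let \(\widehat E\) be the energy relative to the RE. On \(p=y=0\), equations \eqref{cas} and \eqref{gram} become
\[
\widehat E=q(d-1)-\tfrac12\kappa q^2,\qquad d^2=1+2U(q+\widehat E)-j^2 .
\]
Give \(j\) weight one and \(q\) weight two. As \(\omega_1^2=U+U^{-1}\), we obtain \(\widehat E=\frac12\omega_1^2q^2-\frac12qj^2\) up to terms of weight six. Together with \eqref{kin}, this shows that the Hessian has signature \((+,+,-,0)\). There is therefore a Jordan block, with \(\iota=-1\). Eliminating the non-degenerate variables \(p,y,q\) leaves \(-j^4/(8\omega_1^2)+O(j^6)\). Hence \(a_{30}=0\) and \(a_{40}<0\), and Theorem~\ref{criteria}(c) gives stability.
\end{proof}

\subsection{The stability theorem}
\begin{thm}\label{main}
Fix any masses, with \(m_1+m_2=1\), in the gravitational 2-body problem on the 3-sphere. For a RE with separation \(\theta\) and speeds \(v_1,v_2\), let
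\[
c=\cos\theta,\qquad w_{1,2}=c+(v_1\pm v_2)^2\sin^3\theta,\qquad G=(1-cw_1)(1-cw_2),
\]
and let \(T\) be given by \eqref{T}. Lyapunov stability in the full reduced space is as follows.
\begin{enumerate}
\item If \(cw_1\geq1\), the RE is stable.
\item If \(w_2<0\), it is unstable. If \(w_2=0\), it is unstable for \(m_1\ne m_2\) and stable for \(m_1=m_2\).
\item Suppose that \(cw_1<1\) and \(w_2>0\).
\begin{enumerate}
\item If \(w_1=4w_2\), the RE is unstable.
\item If \(w_1=9w_2\), it is stable when \(25T^2>729(w_1-c)(w_2-c)G^3\), and unstable when the opposite strict inequality holds. Equality holds for only finitely many RE.
\item All other such RE are stable, with at most finitely many exceptions. Every exception has \(T=0\).
\end{enumerate}
\end{enumerate}
Case 3(a) occurs along a curve of RE for every mass ratio. For some mass ratios there are unstable exceptions in case 3(c).
\end{thm}
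\begin{proof}
Parts 1 and 2 follow from Proposition~\ref{hess} and Lemmas~\ref{kepler} and~\ref{fold}; note that \(cw_1>1\) implies \(w_2\geq c>0\). Part 3 follows from Theorem~\ref{criteria} and Propositions~\ref{twist}, \ref{res} and~\ref{finite}, where \(\gamma_2\ne0\) because \(w_1>c\).

We turn to the existence statements. For \(k\ne0\), condition \eqref{exist} reads \((\alpha_1-\alpha_2)^2\geq4k\Gamma\). If \(\eps\ne0\), take \eqref{conic} with \(r=4\), with \(\alpha=\alpha_1\) slightly greater than \(-2|\eps|\), and with \(q=-\sqrt k\). Then \(k\) is small and positive, and we obtain obtuse RE in case 3(a). If \(\eps=0\), take \(q>0\), \(\alpha_2=0\) and \(\alpha_1=3k\), with \(4/21\le k<1/3\).

Finally, let the masses vary and consider the surface \(w_1=16w_2\) near the point \(G_1=0\), \(P=3/2\). At this point \(c=1/\sqrt{24}\) and \(\eps^2=1/46\), and \eqref{exist} is strict. The functions \(P\) and \(G_1\) are local coordinates on the surface, and
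\[
T=2(w_1-w_2)(2P-3)\sin^2\theta+O(G_1).
\]
By the implicit function theorem, there is a RE with \(w_1=16w_2\) and \(T=0\) for every small \(G_1>0\). It has \(A,B>0\) and \(0<\ell<1\), so \(Q>0\) and \(\gamma_4\ne0\). By Theorem~\ref{criteria}(b) it is unstable.
\end{proof}

\section*{Concluding comments and further work}
Linear stability fails to imply Lyapunov stability for every mass ratio. One might have hoped that the resonances of order at most four account for all such failures among elliptic RE, but the last part of Theorem~\ref{main} shows that they do not.

We have not listed the finite set which the theorem leaves undecided. It consists of the points of equality in 3(b) and of some points on the curve \(T=0\). Deciding them would require further normal form coefficients, and our argument shows only that certain of these are not identically zero. In particular, we do not know whether every unstable elliptic RE is resonant.

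\begin{thebibliography}{BGMM18}
\bibitem[AVS21]{AVS} J.~Andrade, C.~Vidal and C.~Sierpe. Stability of the relative equilibria in the two-body problem on the sphere. \emph{Regul. Chaotic Dyn.} 26(4):402--438, 2021.
\bibitem[Ara19]{A} P.~Arathoon. Singular reduction of the 2-body problem on the 3-sphere and the 4-dimensional spinning top. \emph{Regul. Chaotic Dyn.} 24(4):370--391, 2019. arXiv:1904.00801.
\bibitem[ABG26]{ABG} M.~Ayala, C.~Barrera-Anzaldo and L.~C. Garc\'ia-Naranjo. Lagrange points of the restricted three-body problem in spaces of constant curvature. arXiv:2607.19148, 2026.
\bibitem[BGMM18]{BGMM} A.~V. Borisov, L.~C. Garc\'ia-Naranjo, I.~S. Mamaev and J.~Montaldi. Reduction and relative equilibria for the two-body problem on spaces of constant curvature. \emph{Celestial Mech. Dynam. Astronom.} 130:43, 2018.
\bibitem[CM99]{CM} H.~E. Cabral and K.~R. Meyer. Stability of equilibria and fixed points of conservative systems. \emph{Nonlinearity} 12:1351--1362, 1999.
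\bibitem[Mar68]{M} A.~P. Markeev. Stability of a canonical system with two degrees of freedom in the presence of resonance. \emph{J. Appl. Math. Mech.} 32, 1968.
\bibitem[MS86]{MS} K.~R. Meyer and D.~S. Schmidt. The stability of the Lagrange triangular point and a theorem of Arnold. \emph{J. Differential Equations} 62:222--236, 1986.
\bibitem[Sok77]{S} A.~G. Sokol'skii. On stability of an autonomous Hamiltonian system with two degrees of freedom under first-order resonance. \emph{J. Appl. Math. Mech.} 41, 1977.
\end{thebibliography}
\end{document}
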